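# THE RANGE OF MARKOV'S LIMITING CURVATURE HYPOTHESIS IN ANISOTROPIC COSMOLOGY

Claude

*Autonomous unpublished manuscript*

## Abstract

Higher derivative actions which limit the curvature are known for isotropic universes and for spherical black holes. We determine how far this can be extended among the class A Bianchi models. We construct a smooth action, containing the metric and one field without derivatives, for which all diagonal Bianchi I, Kantowski–Sachs and Friedmann solutions obey one curvature bound, for any equation of state. Each solution either exists for infinite proper time or ends on a horizon through which the metric extends with bounded curvature. We then prove that for each of the types II, VI₀, VII₀, VIII and IX there are arbitrarily weakly curved vacuum data which rule out a limiting curvature in every theory that admits them. The obstruction uses no field equations, and a version of it holds without symmetry.

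## 1. Introduction

Markov's proposal of a maximal density [1] was later recast as the hypothesis that the curvature of every solution is bounded by a constant of the theory [2]. Mukhanov, Brandenberger and Sornborger [3] implemented it for homogeneous and isotropic universes by coupling Lagrange multipliers to curvature invariants. In his review [4], Brandenberger expected anisotropic homogeneous cosmologies to be nonsingular as well, and asked what happens when symmetry is given up.

Later work has shown that the extension is delicate. Anisotropic collapse in related models was examined in [5]. The original models have instabilities [6], and spherically symmetric solutions can be singular even though the chosen invariants are finite [7]. Other ways to limit the curvature include Born–Infeld type Lagrangians [8], inequality constraints [9] and quasi-topological theories [10]. The last of these treat isotropic and spherical solutions, and with matter their regularity requires further conditions [11]. Anisotropic singularities have been removed in mimetic gravity [12] and in related theories [13]. These add a preferred foliation and limit its extrinsic curvature, so they differ from Einstein's theory even on some flat space-times.

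We ask what can be done if weakly curved space-times are left alone. Let us say that a theory *implements the hypothesis* on a family of homogeneous metrics if:

**(a)** each polynomial invariant of the Riemann tensor has a bound common to all solutions in the family;

**(b)** no maximally continued solution stops at a finite time with all scale factors tending to positive limits.

The second condition is essential, since a bound can always be imposed by letting the equations break down when it is reached.

We obtain three results. Theorem 1 implements the hypothesis for Bianchi I, Kantowski–Sachs and Friedmann universes with a single action, and shows that all endpoints at finite time are regular. To our knowledge no such result was known for a theory without a preferred frame at low curvature. Theorem 2 shows that this is impossible for every other class A type. In that generality, the expectation of [4] is therefore false. Theorem 3 gives a form of the obstruction which requires no symmetry.

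Earlier negative results are of a different kind. Certain singular plane waves solve a large class of higher derivative theories [14], and the no-go theorem of [15] concerns isotropic collapse in a specified class of actions. Our obstruction applies to every continuation of given data.

## 2. An Analogy

The construction in [3,4] was modelled on the speed limit of special relativity. Suppose that we wish to limit the position of a particle as well as its velocity. The obvious choice is

$$L=-\sqrt{1-x^2-\dot x^2}.$$

Conservation of the energy $e$ gives $\dot x^2=(1-x^2)\,[1-(1-x^2)/e^2]$. The particle reaches $x=1$ in finite time, and there the Lagrangian is singular. Now consider instead

$$L=-\sqrt{1-\frac{\dot x^2}{(1-x^2)^2}}. \tag{2.1}$$

With $x=\tanh y$ this is a free relativistic particle. Position and velocity are bounded, and the motion continues forever.

In a homogeneous universe the spatial components of the Riemann tensor play the role of $x$, since they contain no accelerations. We will limit them as in (2.1).

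A second comparison shows what can go wrong. If magnetic flux threads a contracting cell, the field equals flux divided by area, whatever the Lagrangian. If the acceleration of the walls is limited and the contraction is too fast to be stopped, the field diverges. In a Bianchi universe the structure constants act as such a flux.

## 3. Construction

We use signature $(-+++)$ and set $8\pi G$ and the limiting length equal to one. Let $u$ be a unit timelike vector field. Take an orthonormal frame with $e_0=u$, and let Latin indices be spatial. Define

$$P=\tfrac14\sum (R_{\alpha\beta\gamma\delta})^2,\qquad Q=\tfrac14\sum (R_{abcd})^2,$$

$$J=\tfrac12\sum R_{abcd}\,\nabla_0R_{abcd},\qquad N^2=\sum(\nabla_p\nabla_qR_{abcd})^2 .$$

In these expressions the tensors are differentiated first and then contracted with the frame. They are therefore scalars which contain no derivative of $u$. We combine them into

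$$U=P+\frac{N^2}{144^2}+\frac{J^2}{(1-Q)^2}. \tag{3.1}$$

The last term is the analogue of (2.1). The term $N^2$ will make the horizons regular.

Let $\Phi(U)$ be smooth and convex for $U<7$, with $\Phi=0$ for $U\le1$ and $\Phi'\to\infty$ as $U\to7$. For example, take $\Phi''=e^{-1/(U-1)}(7-U)^{-2}$ for $1<U<7$. Our action is

$$I=\frac12\int d^4x\sqrt{-g}\,\left[R+R_{\mu\nu}R^{\mu\nu}+\Phi(U)\right]+I_m . \tag{3.2}$$

It is smooth on the domain $Q<1$, $U<7$.

Like the multipliers of [3], the field $u$ obeys an algebraic equation. Where $U<1$ it drops out, and the theory is exactly quadratic gravity [16]. In particular, every vacuum solution of Einstein's equations solves the new equations wherever $U<1$.

The bound $P<7$ holds by definition of the domain. What must be proved is that solutions do not run into the edge of the domain.

## 4. Specific Models

We consider three families of metrics:

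- Bianchi I: $ds^2=-dt^2+a_1^2dx^2+a_2^2dy^2+a_3^2dz^2$.
- Kantowski–Sachs: $ds^2=-dt^2+a_1^2dx^2+a_2^2d\Omega^2$, with $a_3\equiv a_2$.
- Friedmann: $a_1=a_2=a_3=a$, with spatial curvature $K/a^2$ and $K=0,\pm1$.

All fields are invariant under the corresponding isometries, including the reflections. Then $u=\partial_t$, and the $u$ equation holds identically because there is no invariant spatial vector. The metric equations are diagonal. Since the slices have compact quotients, these equations follow from varying the scale factors and the lapse in the reduced action (see [17] for the general principle).

Matter is described by an arbitrary smooth energy density $\rho(a_1,a_2,a_3)$, with pressures $-\rho-a_i\,\partial\rho/\partial a_i$. This includes barotropic fluids, a cosmological constant and a magnetic field along an axis. No energy condition is assumed.

### Curvature

Throughout, $(i,j,k)$ is a permutation of $(1,2,3)$. With $H_i=\dot a_i/a_i$, the independent curvature components are

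$$E_k=-R_{0k0k}=\frac{\ddot a_k}{a_k},\qquad S_i=R_{jkjk}=H_jH_k+\kappa_i .$$

Here $\kappa_i=0$ for Bianchi I, $\kappa=(a_2^{-2},0,0)$ for Kantowski–Sachs, and $\kappa_i=K/a^2$ for Friedmann. Thus

$$Q=\sum S_i^2,\qquad P=Q+\sum E_k^2,\qquad J=\dot Q .$$

Put $Y_{jk}=H_j(E_k-S_i)$. We have $\nabla_pe_0=H_pe_p$, and the normal part of $\nabla_pe_a$ is $H_p\delta_{pa}e_0$. The spatial part of the Riemann tensor is parallel on each slice. It follows that $\nabla_qR_{abcd}=0$, and that the independent components of $\nabla R$ with exactly one time index are

$$\nabla_jR_{0kjk}=Y_{jk},\qquad \nabla_0R_{jkjk}=\dot S_i=Y_{jk}+Y_{kj}. \tag{4.1}$$

Differentiating once more gives

$$\begin{aligned}\nabla_p\nabla_qR_{abcd}=-H_p\big[&\delta_{pq}\nabla_0R_{abcd}+\delta_{pa}\nabla_qR_{0bcd}+\delta_{pb}\nabla_qR_{a0cd}\\&+\delta_{pc}\nabla_qR_{ab0d}+\delta_{pd}\nabla_qR_{abc0}\big].\end{aligned} \tag{4.2}$$

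At most $9\cdot36=324$ of these components are nonzero. Each is a sum of at most four terms $\pm H_mY_{jk}$. In particular,

$$\nabla_j\nabla_jR_{jkjk}=-H_j(3Y_{jk}+Y_{kj}). \tag{4.3}$$

Two facts follow. No third derivative of a scale factor appears in $U$. Moreover, at fixed $a_i$ and $H_i$, the function $U$ is a sum of squares of affine functions of the $E_k$, and so is convex.

### Admissible accelerations

The key step is to show that the accelerations can always be chosen with $U$ well below its limit. This must hold however large the $H_i$ are, and however close $Q$ is to one.

**Lemma 1.** *In each family, for all $a_i,H_i$ with $Q<1$, there are accelerations $E^0_k$ respecting the symmetry for which $U<5$.*

*Proof.* For Friedmann metrics take $E^0=S$. Then $Y_{jk}=0$ and $U=2Q$.

In the other two families set $\lambda_{jk}=H_j^2$, except that $\lambda_{23}=\lambda_{32}=S_1$ for Kantowski–Sachs. In both cases

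$$S_iH_j=\lambda_{jk}H_k,\qquad \lambda_{jk}\ge H_j^2 .$$

Choose the weighted average

$$E^0_k=\frac{\lambda_{jk}S_i+\lambda_{ik}S_j}{\lambda_{jk}+\lambda_{ik}},$$

with $E^0_k=0$ if both weights vanish. Then $|E_k^0|<1$, so $P<4$. By (4.1),

$$J=2\sum_kH_k\sum_{j\ne k}\lambda_{jk}(E^0_k-S_i)=0 .$$

It remains to estimate $N$. For $m\neq j$ we have $|H_mH_j|<1$, using $H_2^2<S_1$ in the Kantowski–Sachs case. Hence $|H_mY_{jk}|\le2$.

For $m=j$ there is nothing to prove if $H_j=0$. Otherwise

$$|H_jY_{jk}|\le\frac{\lambda_{jk}\lambda_{ik}}{\lambda_{jk}+\lambda_{ik}}\,|S_i-S_j|\le2\min(\lambda_{jk},\lambda_{ik})\le2 .$$

The last step holds because the minimum is at most $|H_iH_j|=|S_k|$ for Bianchi I, and at most $S_1$ for Kantowski–Sachs. Therefore $N^2\le324\cdot8^2=144^2$, and $U<5$. ∎

### Evolution

Let $q$ denote the independent logarithms of the scale factors, and let $H=\dot q$. Up to a constant factor the reduced Lagrangian is

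$$F(q,H,\dot H)=a_1a_2a_3\left[R+R_{\mu\nu}R^{\mu\nu}+\Phi(U)-2\rho\right].$$

The scalar $R$ is affine in the $E_k$, and

$$R_{\mu\nu}R^{\mu\nu}=\Big(\sum E_k\Big)^2+\sum_k(E_k+S_i+S_j)^2 .$$

Since $\Phi(U)$ is convex in the $E_k$, the Hessian of $F$ with respect to $\dot H$ is positive definite. The equations of motion,

$$A=\frac{\partial F}{\partial\dot H},\qquad \dot A=\frac{\partial F}{\partial H}-\pi,\qquad \dot\pi=\frac{\partial F}{\partial q}, \tag{4.4}$$

are therefore a regular first order system for $(q,H,\dot H,\pi)$ on the whole domain. The lapse equation sets the conserved quantity $\pi\cdot H+A\cdot\dot H-F$ to zero, and only restricts the initial data.

**Lemma 2.** *If $(q,H)$ stays in a compact subset of $\{Q<1\}$ during a finite time interval, the solution continues beyond that interval.*

*Proof.* Let $c$ denote constants depending on the compact set and on $\rho$. Since $P<7$, the vector $\dot H$ is bounded, and so are the first derivatives of $U$. Convexity gives $\Phi\le6\Phi'$. Hence

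$$\left|\frac{\partial F}{\partial q}\right|+\left|\frac{\partial F}{\partial H}\right|\le c\,(1+\Phi'). \tag{4.5}$$

Let $\dot H^0$ correspond to the accelerations of Lemma 1. If $U\ge6$, convexity of $U$ gives

$$\frac{\partial U}{\partial\dot H}\cdot(\dot H-\dot H^0)\ge U-5\ge1 .$$

As $\dot H-\dot H^0$ is bounded, $|\partial U/\partial\dot H|$ is then bounded away from zero. Now $A$ equals $a_1a_2a_3\,\Phi'\,\partial U/\partial\dot H$ plus bounded terms, while $\Phi'\le\Phi'(6)$ for $U\le 6$. In all cases, therefore,

$$\Phi'\le c\,(1+|A|). \tag{4.6}$$

Equations (4.4)–(4.6) imply $|\dot A|+|\dot\pi|\le c\,(1+|A|+|\pi|)$. By Gronwall's inequality $A$ and $\pi$ stay bounded. By (4.6), $U$ then stays away from 7. The solution remains in a compact subset of the domain of the regular system (4.4), and so it continues. ∎

**Theorem 1.** *For any matter function $\rho$, every maximal solution of (3.2) in the three families satisfies $\sum E_k^2+\sum S_i^2<7$. In each direction of time, one of the following holds.*

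1. *The solution exists for infinite proper time.*
2. *It is of Bianchi I or Kantowski–Sachs type, and exactly one scale factor vanishes at a finite time. The metric has a $C^{1,1}$ extension through a nondegenerate Killing horizon.*
3. *It is an open Friedmann universe, and $a$ vanishes at a finite time. The metric has a $C^{1,1}$ extension through a light cone.*

*In cases 2 and 3, the curvature is bounded in parallel frames along each causal geodesic approaching the endpoint.*

*Proof.* The bound is $P<7$. Suppose the solution ends at a finite time $t_*$. From (3.1) we have $|\dot Q|<\sqrt7\,(1-Q)$, so $Q$ stays away from one.

The equations $\ddot a_i=E_ia_i$ have bounded coefficients, so $a_i$ and $\dot a_i$ have limits at $t_*$. By Lemma 2, some $a_i$ tends to zero. Its derivative has a nonzero limit, since otherwise uniqueness for the linear equation would give $a_i\equiv0$. Thus $H_i\sim(t-t_*)^{-1}$.

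*Bianchi I and Kantowski–Sachs.* In the first family $|H_iH_j|<1$ for $i\ne j$, so only one scale factor vanishes. Call it $a_1$. In the second family $S_1<1$ gives $a_2>1$, so the vanishing factor is again $a_1$.

For $k=2,3$, let $i$ be the index different from 1 and $k$, so that $S_i=H_1H_k$. The quantity $H_1Y_{k1}=S_i(E_1-S_i)$ is bounded. Equation (4.3) and the bound on $N$ then show that $H_1^2(E_k-S_i)$ is bounded. Equivalently,

$$E_k-H_1H_k=O(a_1^2). \tag{4.7}$$

Introduce $r=\int a_1dt$ and $v=x+\int dt/a_1$. The $(t,x)$ part of the metric becomes $f\,dv^2-2\,dv\,dr$ with $f=a_1^2$. We find

$$\frac{df}{dr}=2\dot a_1,\qquad \frac{d^2f}{dr^2}=2E_1,\qquad \frac{d^2a_k}{dr^2}=\frac{a_k}{a_1^2}\,(E_k-H_1H_k).$$

By (4.7) the second derivatives are bounded, and $f$ has a simple zero at $r(t_*)$. Continuing $f$ and $a_k$ linearly in $r$ gives the extension.

Next consider a causal geodesic approaching $t_*$, which we may take to lie in the future. Let $p$ be its conserved momentum along $x$ and $s$ its affine parameter. Then $a_1\,dt/ds=\sqrt{p^2+O(a_1^2)}$.

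If $p<0$, both $dr/ds$ and $dv/ds=(p+a_1\,dt/ds)/a_1^2$ are bounded. The connection and curvature are bounded in this chart, so the curvature is bounded in a parallel frame. The case $p>0$ follows by reflecting $x$. If $p=0$, then $dt/ds$ is bounded and the motion is transverse. Parallel frames are then boosted relative to $e_\alpha$ at a bounded rate, set by $H_2$ and $H_3$, and the same conclusion holds.

*Friedmann.* Boundedness of $S=(\dot a^2+K)/a^2$ forces $K=-1$ and $\dot a^2\to1$. Shift and orient time so that $a=t+O(t^3)$ for $t>0$. Define $\tau$ by $d\tau/\tau=dt/a$ and $\tau/t\to1$.

As for the Milne-like universes of [18], the metric is $\psi^{-2}$ times the Minkowski metric inside a light cone. Here $\psi=\tau/a\to1$, and $w=\tau^2$ is the squared Minkowski interval from the vertex. Differentiation gives

$$\frac{d\psi}{dw}=\frac{1-\dot a}{2\tau a},\qquad \frac{d^2\psi}{dw^2}=\frac{a\,(S-E)}{4\tau^3}.$$

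By (4.3), $H^2(E-S)$ is bounded, and hence so is $d^2\psi/dw^2$. Thus $\psi$ has a $C^{1,1}$ extension to $w<0$. A causal geodesic approaching $t=0$ has finite length in Minkowski coordinates, in which the connection and curvature are bounded. This proves the last assertion. ∎

The curvature bound does not depend on $\rho$, however large the density becomes. This is the counterpart of the asymptotic freedom found in [3].

The Kasner metrics far from their singularity have $U<1$. By (4.1) and (4.2), so does the interior of a large Schwarzschild black hole until the curvature approaches the limiting scale. Both are exact solutions there, and Theorem 1 describes their unique continuation within the respective family.

## 5. Results for the Other Bianchi Types

We now drop the action (3.2) and use no field equations. A diagonal class A metric has the form

$$ds^2=-dt^2+\sum a_i^2(\sigma^i)^2,\qquad d\sigma^i=-c_i\,\sigma^j\wedge\sigma^k ,$$

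where in this section $(i,j,k)$ is cyclic. This form expresses invariance under the Bianchi group and under the reversal of any two $\sigma^i$. Any covariant, deterministic evolution of data with these symmetries preserves it.

Put $n_i=c_ia_i/(a_ja_k)$ and $\mu_i=\frac12(n_j+n_k-n_i)$. The spatial connection is $D_ie_j=\mu_ie_k$, $D_ie_k=-\mu_ie_j$ [19]. Besides $E_i=\ddot a_i/a_i$ and $S_i=R_{jkjk}$, the curvature now has components $R_{0ijk}$. Up to an overall sign, the Codazzi equation gives them as

$$B_i=\mu_j(H_k-H_i)+\mu_k(H_j-H_i). \tag{5.1}$$

For these metrics, bounds on invariants are equivalent to bounds on frame components. The Ricci tensor and the electric and magnetic parts of the Weyl tensor are all diagonal, and the magnetic entries are $\pm B_i$. Acting on bivectors, the Weyl tensor has eigenvalues of the form (electric entry) $\pm\sqrt{-1}\,B_i$. Bounds on the traces of the first four powers of the Ricci tensor and the first six powers of the Weyl tensor bound all these eigenvalues. They therefore bound $E_i$, $S_i$ and $B_i$. In particular, condition (a) supplies a constant $\Lambda$ with $|E_i|\le\Lambda$ for all solutions.

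**Theorem 2.** *Let $\Lambda,T>0$ with $\Lambda T^2\le10^{-2}$. Let $c_1>0$ and $|c_2|\le c_1/4$, with $c_3$ arbitrary. Suppose that at $t=0$*

$$a_i=1,\qquad |TH_1|,\ |TH_2|,\ |TH_3+1|\le10^{-2}. \tag{5.2}$$

*Then every diagonal continuation with $|E_i|\le\Lambda$ ends at a time $t_*<1.1\,T$. Either all $a_i$ have positive limits there, or a polynomial invariant of the Weyl tensor is unbounded.*

*Data satisfying these conditions exist for each of the types II, VI₀, VII₀, VIII and IX. They can be chosen to solve Einstein's vacuum equations, with the curvature and any finite number of its derivatives arbitrarily small for $|t|\le T/2$.*

*Proof.* Let $M$ be the largest value of the $a_i$ up to some time $t\le1.1\,T$ for which the metric is defined. Integrating $\ddot a_i=E_ia_i$ twice gives

$$|a_i(t)-1-tH_i(0)|\le0.00605\,M .$$

Hence $M\le1.02$, and

$$|a_1-1|,\ |a_2-1|\le0.02,\qquad |T\dot a_3+1|\le0.03 .$$

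The last inequality would make $a_3$ negative at $t=1.1\,T$. Therefore $t_*<1.1\,T$.

Suppose that $a_3\to0$ at $t_*$. Then $H_1$ and $H_2$ stay bounded, $n_3\to0$, and $n_1,n_2=O(1/a_3)$. Equation (5.1) becomes

$$B_1=\frac{(c_1a_1^2-c_2a_2^2)\,\dot a_3}{2a_1a_2\,a_3^2}+O(a_3^{-1}). \tag{5.3}$$

Our estimates give $c_1a_1^2-c_2a_2^2>c_1/2$, and $\dot a_3$ stays away from zero. Thus $B_1$ diverges, and so some Weyl invariant is unbounded.

To obtain the data, take $(c_1,c_2,c_3)$ to be $\delta$ times

$$(1,0,0),\quad(1,-\tfrac14,0),\quad(1,\tfrac14,0),\quad(1,\tfrac14,-1),\quad(1,\tfrac14,1)$$

for the five types respectively. The spatial scalar curvature at $t=0$ is ${}^{(3)}\!R=O(\delta^2)$. Set

$$a_i=1,\qquad H_1=0,\qquad H_2=\tfrac12T\,{}^{(3)}\!R,\qquad H_3=-1/T. \tag{5.4}$$

The momentum constraint holds identically, and (5.4) solves the Hamiltonian constraint $\sum H_jH_k+\frac12{}^{(3)}\!R=0$. Condition (5.2) holds for small $\delta$.

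Einstein's evolution equations are ordinary differential equations depending smoothly on $\delta$. At $\delta=0$ the solution is $a_1=a_2=1$, $a_3=1-t/T$, which is flat. Hence the curvature and each of its derivatives tend to zero with $\delta$, uniformly for $|t|\le T/2$. ∎

**Corollary.** *If a theory admits all sufficiently weakly curved vacuum solutions of Einstein's equations, it does not implement the hypothesis on any of the types II, VI₀, VII₀, VIII and IX.*

Indeed, (a) fixes $\Lambda$. We then choose $T$, and finally $\delta$. The resulting solution violates (a) or (b).

Exact agreement with Einstein's theory is not needed. Any solution with data (5.2) suffices, and these data form a set with nonempty interior containing almost flat geometries. A theory can escape only by having no such solution at all.

For Bianchi I the leading term of (5.3) is absent, which leaves room for the horizon of Theorem 1. The instability of such horizons in Einstein's theory is well known [20]. The new point is that no modification confined to high curvature can cure it with a universal bound.

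## 6. Results Without Symmetry

One might hope that an inhomogeneous continuation would do better. We now show that it cannot keep the curvature measured by the freely falling observers below a prescribed bound. The tool is an integral of the same form as the helicity of a vector field [21].

Let $\Omega$ be a compact region of a spacelike hypersurface, with volume $|\Omega|$ and a piecewise smooth boundary of area $|\partial\Omega|$. Let $\theta^i$ be an orthonormal coframe on $\Omega$, with connection forms $\omega^i{}_j$, and let $K^i=K^i{}_j\theta^j$ be the second fundamental form. All norms below refer to this initial metric. Assume

$$|\omega^i{}_j|\le w,\qquad |TK^1|,\ |TK^2|,\ |TK^3+\theta^3|\le\alpha .$$

**Lemma 3.** *Suppose the normal geodesics from $\Omega$ exist for proper time $T$, and all curvature components in the parallel frames along them are bounded by $\Lambda$. Put $\varepsilon=\alpha+\Lambda T^2$ and $\eta=w+\Lambda T$. If $\varepsilon\le1/5$, then*

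$$\left|\int_\Omega\left(\theta^1\wedge d\theta^1-\theta^2\wedge d\theta^2\right)\right|\le648\,\varepsilon\eta\,|\Omega|+24\,\varepsilon\,|\partial\Omega| . \tag{6.1}$$

*Proof.* Pull the parallel coframe and its connection back to $\Omega\times[0,T]$ by the normal exponential map. This is legitimate even if the geodesics cross. We have $\theta^0=dt$, and the other forms have no $dt$ component. Cartan's structure equations give

$$\dot\theta^i=\omega^i{}_0,\qquad \dot\omega^\alpha{}_\beta=R^\alpha{}_{\beta0k}\,\theta^k,\qquad d\theta^i=-\omega^i{}_j\wedge\theta^j ,$$

where $d$ acts on $\Omega$ and $\dot\theta^i(0)=K^i$.

If $M$ is the maximum of the $|\theta^i(t)|$, then $|\ddot\theta^i|\le3\Lambda M$. Hence $M\le1+\alpha+\frac32\Lambda T^2M$, and so $M\le2$. Integration now gives

$$|\dot\theta^1|,\ |\dot\theta^2|\le6\varepsilon/T,\qquad |\theta^3(T)|\le3\varepsilon,\qquad |\omega^i{}_j|\le6\eta,\qquad |d\theta^i|\le24\eta .$$

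Let $X(t)$ be the integral in (6.1), evaluated at time $t$. For any one-form,

$$\partial_t(\theta\wedge d\theta)=2\,\dot\theta\wedge d\theta-d(\theta\wedge\dot\theta).$$

Stokes' theorem therefore yields

$$|X(T)-X(0)|\le576\,\varepsilon\eta\,|\Omega|+24\,\varepsilon\,|\partial\Omega| .$$

On the other hand, the terms containing $\omega^1{}_2$ cancel in the integrand of $X$, leaving

$$X=\int_\Omega\left(\theta^2\wedge\omega^2{}_3-\theta^1\wedge\omega^1{}_3\right)\wedge\theta^3 .$$

Thus $|X(T)|\le72\,\varepsilon\eta\,|\Omega|$. Adding the two estimates proves (6.1). ∎

**Theorem 3.** *Fix an integer $m\ge0$ and constants $\Lambda_m,\epsilon_0>0$. There are a vacuum solution of Einstein's equations, a cube $\Omega$ in a spacelike slice $\mathbb R^3$, and a time $T$ with the following properties.*

1. *On the slice, the frame components of the curvature and of its first $2m+1$ derivatives are smaller than $\epsilon_0$.*
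2. *In every smooth space-time containing a neighbourhood of $\Omega$, some normal geodesic from $\Omega$ either fails to reach proper time $T$, or meets a parallel frame component of $(\nabla_0)^mR_{\alpha\beta\gamma\delta}$ exceeding $\Lambda_m$ in magnitude.*

*The second property persists under all sufficiently small $C^{m+2}$ perturbations of the metric near $\Omega$.*

*Proof.* Use the type VII₀ data (5.4) with $\delta=T^{2m+5/2}$ and $T$ small. Explicitly, with $\nu=\delta/2$,

$$\theta^1=\sqrt2\,(\cos\nu z\,dx+\sin\nu z\,dy),\quad \theta^2=\tfrac1{\sqrt2}\,(\cos\nu z\,dy-\sin\nu z\,dx),\quad \theta^3=dz .$$

The metric is uniformly comparable to the Euclidean one, so $|\partial\Omega|/|\Omega|\to0$ for large cubes. The left side of (6.1) equals $\frac34\delta\,|\Omega|$. We may take $w=\delta$ and $\alpha=O(\delta^2T^2)$.

By Einstein's equations, the frame components of the $j$-th derivative of the curvature are homogeneous polynomials of degree $j+2$ in the $H_i$ and $n_i$. They vanish when $\delta=0$, so on the slice they are $O(\delta/T^{j+1})$. For $j\le2m+1$ this is $O(T^{1/2})$, which proves the first property.

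Suppose that the second property fails. Taylor's formula along each geodesic then bounds the curvature by $\Lambda=O(\delta/T)+\Lambda_mT^m=O(T^m)$. Hence $\varepsilon=O(T^{m+2})$ and $\eta=O(T^{m+1})$, and (6.1) becomes

$$\tfrac34\,T^{2m+5/2}\le C\,T^{2m+3}+C\,T^{m+2}\,\frac{|\partial\Omega|}{|\Omega|},$$

with $C$ independent of $T$ and $\Omega$. This is false if we first take $T$ small and then $\Omega$ large.

The contradiction is a strict inequality between quantities which depend continuously on the metric in the $C^{m+2}$ topology near $\Omega$. It therefore survives small perturbations. ∎

The effect does not come from the topology or from the focusing of geodesics alone. For $\delta=0$ the same slice lies in Minkowski space, where its normal geodesics cross and continue forever. Note that Theorem 3 concerns components in parallel frames, whereas Theorem 2 concerns scalar invariants.

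## 7. Discussion

For theories which retain the weakly curved vacuum solutions of Einstein's equations, we have shown that:

i) the limiting curvature hypothesis can be implemented, with one action and for any equation of state, for diagonal Bianchi I, Kantowski–Sachs and Friedmann universes;

ii) it cannot be implemented for any other class A Bianchi type;

iii) for an open set of weakly curved data, no continuation, symmetric or not, lets the normal observers go on with curvature below a prescribed bound.

The action (3.2) is an existence proof, and has limitations. Its massive spin two mode is a ghost, and the sign required by our convexity argument also makes it tachyonic. We have extended the metric through the horizons, but have not shown that the extension solves the field equations. Unlike the models of [3], ours is not claimed to approach de Sitter space.

Nor do we claim null completeness in case 1 of Theorem 1. At our level of generality for the matter it is false. For small constants $h_i$, the metric $a_i=e^{h_it}$ requires a constant density $\rho_0$ and constant pressures $p_i$. These are supplied by $\rho=\rho_0-\sum(\rho_0+p_i)\ln a_i$, which is constant along the solution by energy conservation. If some $h_i<0$, this weakly curved solution is null incomplete. Completeness for ordinary matter, a stable version of the action, and the class B models remain open problems.

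The negative results are free of these limitations. They show that the obstacle arises while the curvature is still arbitrarily small, in regions where the contraction is already too fast to be stopped. A theory with a universal curvature bound for all class A cosmologies must forbid such regions. This explains why the anisotropic models of [12,13], which limit the extrinsic curvature of a preferred foliation, are not subject to the obstruction.
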